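# Traces of powers of random matrices over finite fields: optimal range and exact rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be uniform in $\mathrm{GL}(n,q)$. We show that any $(1-\epsilon)n$ traces $\operatorname{Tr}M^i$, with distinct exponents $i\le q^{o(n)}$ prime to the characteristic $p$, are jointly equidistributed in total variation. The same holds for special linear and unitary groups, with half as many traces in the unitary case, and for symplectic and orthogonal groups in odd characteristic. For consecutive exponents there is a cutoff with bounded window at exponent $pn/(p-1)$. We also determine the exact rate in the main theorems of Gorodetsky and Rodgers, and answer two questions of Gorodetsky and Kovaleva.

## 1. Introduction

Let $q$ be a power of a prime $p$. Let $M$ be uniform in $\mathrm{GL}(n,q)$ or $\mathrm U(n,q)$, and put $K=\mathbb F_q$ or $\mathbb F_{q^2}$ respectively. Since $\operatorname{Tr}M^p=(\operatorname{Tr}M)^p$, we only consider exponents prime to $p$. Let $B$ be a nonempty finite set of such positive integers, and let $b=\max B$. The basic example is $B_k=\{1\le i\le k:p\nmid i\}$.

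Let $\mu$ be the law of $(\operatorname{Tr}M^i)_{i\in B}$ on $K^B$. Write $|K^B|=q^N$, so that $N=|B|$ for GL and $N=2|B|$ for U. Put
$$\Delta=\tfrac12\sum_a|\mu(a)-q^{-N}|,\qquad \Delta_2^2=q^N\sum_a|\mu(a)-q^{-N}|^2,\qquad \Delta_\infty=\max_a|\mu(a)-q^{-N}|.$$
Implied constants are absolute unless subscripts indicate otherwise.

### Previous results

The main theorems of Gorodetsky and Rodgers [GR, Theorems 1.1, 1.2] are
$$\Delta_\infty\le\Big(\frac q{q-1}\Big)^n\times\begin{cases}q^{-n^2/(2b)}\binom{n+b-1}{n}&(\mathrm{GL}),\\[2pt] q^{-n^2/(4b)+n/2}\binom{n+2b-1}{n}&(\mathrm U).\end{cases}\tag{1}$$
These are nontrivial only for $b\le c_qn$. For $B=B_k$, their Theorems 1.5 and 5.22 give $\Delta\ll kq^{k-n}$ for GL and $\Delta\ll kq^{2k-n}$ for U. This stops at $N\approx(1-1/p)n$.

For GL, Gorodetsky and Kovaleva [GK] proved that one nontrivial linear combination of traces equidistributes if $\log b=o(n)$. This gives $\Delta\to0$ when $|B|$ is bounded. For $B=\{b\}$ they proved
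$$\Delta\ll_q\big(1+\log n+\sqrt{\log b}\big)/n.\tag{2}$$
They asked whether a single trace still equidistributes for $\log b\le c_qn^2$, and whether their results extend to other groups such as $\mathrm U(n,q)$. Pirani [P] lifted results of [GR] and [GK] to $p$-adic groups, using them as input.

### New results

**Theorem 1 (optimal range).** Let $\ell=2\log_q(4b)\le n$. For every $1\le R\le4b$,
$$\Delta\le(en/\ell)^{R-1}R^{-(n-N)/\ell}.\tag{3}$$
In particular, taking $R=2$,
$$\Delta\to0\quad\text{whenever}\quad N\le(1-\epsilon)n\ \text{ and }\ \log_qb=o(n).$$
The bound (3), with $|B|+2$ in place of $N$, also holds for $\mathrm{SL}(n,q)$ and, when $q$ is odd, for $\mathrm{Sp}(2n,q)$, $\mathrm O(2n+1,q)$ and $\mathrm O^\pm(2n,q)$.

The constant $1$ in the condition on $N$ is best possible. There are at most $2q^n$ characteristic polynomials, so
$$\Delta\ge1-2q^{n-N}.\tag{4}$$
In §3 we show, for GL, that $o(n)$ cannot be replaced by $O(n)$.

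**Theorem 2 (cutoff).** For GL or U, let $B=B_k$ and $N\le n$. Then
$$\Delta\ll q^{-(n-N)/2}\quad(p\text{ odd}),\qquad \Delta\ll(n-N+1)\,q^{-(n-N)/2}\quad(p=2).$$

Together with (4), this gives $\Delta\to0$ if $n-N\to\infty$, and $\Delta\to1$ if $n-N\to-\infty$. The transition occurs at $k=pn/(p-1)+O(1)$ for GL, and at half of this for U.

To state the rate, attach the following parameters to an integer $d\ge1$.

| | $\tau$ | $\kappa$ | $D=D(d)$ | $h=h(d)=D+\kappa$ |
|---|---|---|---|---|
| GL | $q$ | $1$ | $d-1$ | $d$ |
| U | $-q$ | $0$ | $2d$ | $2d$ |

With $r\in[0,h)$ the residue of $n$ modulo $h$, put
$$E(n,d)=\frac{n^2+\kappa n+r(D-r)}{2h},\qquad \gamma_d(n)=\begin{cases}1&p\text{ odd},\\ 1+\operatorname{dist}(n,h\mathbb Z)&p=2.\end{cases}$$

**Theorem 3 (exact rate).** Consider GL or U.

(a) Let $B=B_k$ with $p\nmid k$. For all $n,k,q$,
$$\Delta_2\ll\gamma_k(n)^{1/2}q^{N/2-E(n,k)},\qquad\text{and hence}\qquad\Delta_\infty\ll\gamma_k(n)^{1/2}q^{-E(n,k)}.$$
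The reverse inequality for $\Delta_2$ holds for all $n,k$ if $q\ge q_0$. For arbitrary $q,k$, it holds for at least one of any $n_0$ consecutive values of $n$. Here $q_0$ and $n_0$ are absolute constants.

(b) For arbitrary $B$,
$$\Delta_\infty\ll\Gamma(q,b)\,q^{-E(n,b)},$$
where $\Gamma(q,b)\le2^{D(b)}$, and $\Gamma(q,b)=e^{o(b)}$ as $b\to\infty$ with $q$ fixed. For fixed $q$ and $B$, we have $\Delta_\infty\gg_{q,B}q^{-E(n,b)}$ along a sequence of $n$ with bounded gaps.

Thus for fixed $q$ and $B$ the optimal form of (1) is $O_{q,B}(q^{-n(n+1)/(2b)})$ for GL and $O_{q,B}(q^{-n^2/(4b)})$ for U. Both are exponentially smaller than (1).

**Theorem 4 (one high trace).** Consider GL or U, with $B=\{b\}$.

(a) For every $0<\eta<1$, we have $\Delta\ll_{q,\eta}\big((1+\log_qb)/n^2\big)^{1-\eta}$.

(b) Fix $q$ and $0<\epsilon\le1$. For all large $n$ there is $b$ with $\log_qb\le\epsilon n^2$ and $\Delta\gg\epsilon$.

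Part (a) essentially squares (2). Part (b) shows that the exponent in (a) cannot exceed $1$, and answers the first question above in the negative. Theorems 1 and 4(a) answer the second for unitary groups.

### Sources of the methods

We start from the generating functions of [GR], which rest on work of Reiner, Gerstenhaber and Fulman. The cycle model of §3 is a form of the classical parametrisation of maximal tori by the Weyl group. Our point is to condition on the cycle type *before* applying Plancherel's identity.

The combination of orthogonality and the functional equation in §5 is familiar from work on Artin–Schreier $L$-functions [E, FJL]. The Vandermonde argument there is that of the BCH bound. The reduction to $\gcd(b,q^j-1)$ in §7 is from [GK].

## 2. Preliminaries

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. Let $V_B$ be the space of polynomials $F=\sum_{i\in B}\lambda_ix^i$ over $K$, and write $V_k=V_{B_k}$. The Fourier coefficients of $\mu$ are
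$$S_n(F)=\mathbb E\,\psi\big(\operatorname{Tr}_{K/\mathbb F_q}\operatorname{Tr}F(M)\big),\qquad S_0(F)=1.$$
Fourier inversion, Plancherel and Cauchy–Schwarz give
$$4\Delta^2\le\Delta_2^2=\sum_{F\ne0}|S_n(F)|^2,\qquad \Delta_\infty\le\max_{F\ne0}|S_n(F)|\le2\Delta\le q^N\Delta_\infty.\tag{5}$$

Let $\sigma(x)=x^\tau$ act on $\mathbb A=\overline{\mathbb F}_q$ for GL, and on $\mathbb A=\overline{\mathbb F}_q^\times$ for U. The nonzero fixed points of $\sigma^j$ form a cyclic group $\mathbb T_j$ of order $|\tau^j-1|$.

Let $\mathcal N$ be the set of monic polynomials whose roots form a $\sigma$-stable multiset in $\mathbb A$, and let $\mathcal N_j$ be its elements of degree $j$. These are all monic polynomials over $\mathbb F_q$ for GL, and the unitary self-reciprocal polynomials for U. Counting fixed points gives
$$\zeta(u):=\sum_j|\mathcal N_j|u^j=\frac{1+(1-\kappa)u}{1-qu},\qquad q^j\le|\mathcal N_j|\le2q^j.$$

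Put $F^*=F$ for GL. For U put $F^*(x)=F(x)+\sum_i\lambda_i^qx^{-i}$. In both cases $F^*(\sigma x)=F^*(x)^q$. Counting roots with multiplicity, define
$$\chi_F(f)=\psi\Big(\sum_{f(x)=0}F^*(x)\Big),\qquad L(u)=\sum_{f\in\mathcal N}\chi_F(f)u^{\deg f}.$$
Then $S_n(F)$ is the mean of $\chi_F$ at the characteristic polynomial of $M$. The Euler product gives
$$L(u)=\exp\sum_{j\ge1}\frac{G_ju^j}{j},\qquad G_j=\sum_{x\in\mathbb A,\ \sigma^jx=x}\psi_j(F^*(x)),\qquad\psi_j=\psi\circ\operatorname{Tr}_{\mathbb F_{q^j}/\mathbb F_q}.$$

We use two published results.

**The generating function** [GR, Theorems 3.5, 5.10 and Corollary 5.14]. For $|u|<1$,
$$\Phi(u):=\sum_{n\ge0}S_n(F)u^n=\prod_{i\ge0}\Big(1-\frac u{q^{i+1}}\Big)^\kappa L\Big(\frac u{q\tau^i}\Big).\tag{6}$$

**Weil's theorem** [W; D, §3]. Suppose a nonconstant rational function over $\mathbb F_q$ has geometric poles of orders $d_1,\dots,d_s$, all prime to $p$. Then the $L$-function of its additive character sums over the complement of the poles in $\mathbb P^1$ is a polynomial of degree $\sum(d_i+1)-2$. All its inverse roots have modulus $\sqrt q$.

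Let $F\ne0$ have degree $d$. For GL, Weil's theorem applies directly. For U, choose $\xi\in\mathbb F_{q^2}\setminus\mathbb F_q$ and put $x=(t-\xi)/(t-\xi^q)$. This turns $\sigma$ into $t\mapsto t^q$, and turns $F^*$ into an element of $\mathbb F_q(t)$ with two poles of order $d$. In both cases
$$\Lambda(z):=L(z/\sqrt q)=\sum_ja_jz^j$$
is a polynomial of degree $D$ with all roots on the unit circle. Also
$$|G_j|\le\min(2q^j,\,Dq^{j/2}).\tag{7}$$

Taking logarithms in (6) gives
$$\Phi(u)=\exp\sum_{j\ge1}\frac{g_ju^j}j,\qquad g_j=g_j(F)=\frac{G_j-\kappa}{|\tau^j-1|}=\mathbb E_{x\in\mathbb T_j}\psi_j(F^*(x)).\tag{8}$$
By (7),
$$|g_j|\le\min(1,\,4d\,q^{-j/2}).\tag{9}$$

## 3. Proof of Theorem 1

### The groups GL and U

Let $\pi$ be a uniform permutation of $n$ letters. By (8) and the cycle index formula,
$$S_n(F)=\mathbb E_\pi\prod_cg_{|c|}(F),$$
where $c$ runs over the cycles of $\pi$. Moreover $g_j$ is the Fourier transform of the random vector
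$$Y_j=\Big(\sum_{s=0}^{j-1}(\sigma^sx)^i\Big)_{i\in B}\in K^B,\qquad x\text{ uniform in }\mathbb T_j.$$
Hence $\mu=\mathbb E_\pi\mu_\pi$, where $\mu_\pi$ is the law of a sum of independent copies of $Y_{|c|}$, one for each cycle. We call this the cycle model.

Put $X=\sum_c\min(|c|,\ell)$. Since $q^{\ell/2}=4b$, (9) gives, for $F\ne0$,
$$|\widehat{\mu_\pi}(F)|\le\prod_c\min\big(1,q^{(\ell-|c|)/2}\big)=q^{(X-n)/2}.\tag{10}$$
Apply Plancherel to each $\mu_\pi$. Then use $\min(1,y)\le y^\theta$ with $\theta=\log R/\log(4b)\in[0,1]$. This gives
$$\Delta\le\mathbb E\min\big(1,q^{(N-n+X)/2}\big)\le R^{-(n-N)/\ell}\,\mathbb E R^{X/\ell}.$$

Let $y_j=R^{\min(j,\ell)/\ell}-1$. By convexity, $0\le y_j\le(R-1)\min(j,\ell)/\ell$. The cycle index formula gives
$$\mathbb ER^{X/\ell}=[u^n]\frac1{1-u}\exp\sum_{j\le n}\frac{y_ju^j}j\le\exp\sum_{j\le n}\frac{y_j}j.$$
The last sum is at most $(R-1)\int_0^n\min(1/\ell,1/x)\,dx=(R-1)\log(en/\ell)$. This proves (3).

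The proof is unchanged if the components of the mixture depend on further randomness besides $\pi$, provided each satisfies (10). An extra factor $q$ in (10), or replacing $n$ by $n-1$, is covered by replacing $N$ with $N+2$.

### The group SL

Theorem 3.5 of [GR] holds for all Hayes characters, so (8) may be twisted by $\omega(\det M)$ for any character $\omega$ of $\mathbb F_q^\times$. This replaces $g_j$ by
$$g_j(F,\omega)=\mathbb E_{x\in\mathbb T_j}\,\omega(\operatorname{Norm}x)\,\psi_j(F(x)).$$
Weil's bound $dq^{j/2}$ for mixed character sums shows that these also satisfy (9).

The Fourier coefficients for SL are $\mathbb E_\pi\sum_\omega\prod_cg_{|c|}(F,\omega)$. For fixed $\pi$, the inner sum is the Fourier transform of a probability measure: the cycle model conditioned on the product of the norms being $1$. It satisfies (10) with an extra factor $q-1$.

### The groups Sp and O

Let $q$ be odd. Define the polynomial $P$ by $P(x+1/x)=F(x)+F(1/x)$. With $\omega_j$ the quadratic character of $\mathbb F_{q^j}$, put
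$$\alpha_j=\sum_{y\in\mathbb F_{q^j}}\psi_j(P(y)),\qquad\beta_j=\sum_{y\in\mathbb F_{q^j}}\omega_j(y^2-4)\,\psi_j(P(y)).$$
Let $L_1=\exp\sum\alpha_ju^j/j$ and $L_2=\exp\sum\beta_ju^j/j$. Write $S_n^{\rm Sp}$ and $S_n^\pm$ for the Fourier coefficients for $\mathrm{Sp}(2n,q)$ and $\mathrm O^\pm(2n,q)$. By [GR, Theorems 6.11, 7.6 and Propositions 6.13, 6.18],
$$\sum_{n\ge0}S_n^{\rm Sp}u^n=\prod_{i\ge1}L_1(q^{1-2i}u)L_2(q^{-2i}u),$$
$$1+\sum_{n\ge1}(S_n^+-S_n^-)u^n=\prod_{i\ge1}L_2(q^{1-2i}u)L_1(q^{-2i}u).$$
Put $g_j^\pm=(\alpha_j\pm\beta_j)/(q^j\mp1)$. The two products equal $\exp\sum(g_j^++g_j^-)u^j/(2j)$ and $\exp\sum(g_j^+-g_j^-)u^j/(2j)$ respectively.

The equation $x+1/x=y$ has $1\pm\omega_j(y^2-4)$ solutions with $x^{q^j\mp1}=1$. So $g_j^\pm$ is the mean of $\psi_j(F(x)+F(1/x))$ over these roots of unity. It is therefore the Fourier transform of a probability measure, and it satisfies (9) by Weil's theorem.

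Thus the law for Sp is the cycle model with an independent uniform sign on each cycle. Likewise $S_n^{\rm Sp}\pm(S_n^+-S_n^-)$ is the transform of this model conditioned on the product of the signs being $\pm1$. The conditioning leaves $\pi$ uniform.

Finally, [GR, Theorem 7.5] gives
$$S_n^++S_n^-=S_n^{\rm Sp}+\psi\big(F(1)+F(-1)\big)S_{n-1}^{\rm Sp},$$
and gives $\frac12\big(\psi(F(1))+\psi(F(-1))\big)S_n^{\rm Sp}$ as the coefficient for $\mathrm O(2n+1,q)$. So the law for $\mathrm O^\pm(2n,q)$ is the average of a conditioned model and a translate of the law for $\mathrm{Sp}(2n-2,q)$. The law for $\mathrm O(2n+1,q)$ is the average of two translates of the law for $\mathrm{Sp}(2n,q)$. The proof of (3) applies to each. ∎

### Two examples

In both examples the group is GL and $q$ is fixed.

*The condition $\log b=o(n)$ cannot be replaced by $\log b=O(n)$.* Take $B=\{1+q^s:1\le s\le0.6n\}$. For $x\in\mathbb F_{q^j}$, the trace of $x^{1+q^s}$ depends only on $\pm s\bmod j$. So $Y_j$ takes at most $q^{j/2+1}$ values. With probability $1-o(1)$, $\pi$ has at most $\sqrt n$ cycles, and there are at most $(n+1)^{\sqrt n}$ such cycle types. Hence $\mu$ concentrates on $q^{n/2+o(n)}$ points, and $\Delta\to1$.

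*Plancherel without conditioning cannot prove Theorem 1.* Take $n=j^2$ and $B=(q^j-1)B_{\lfloor n/2\rfloor}$. Theorem 1 gives $\Delta\to0$. But the trace vector is constant when all cycles have length $j$, an event of probability $1/(j^jj!)\ge n^{-\sqrt n}$. So $\Delta_2$ is exponentially large.

## 4. Reduction to one $L$-function

For $m\ge0$ put $A_m=Dm(m+1)/2+\kappa m^2/2$. Then
$$E(n,d)=\max_{m\ge0}\big\{(m+\tfrac12)n-A_m\big\},\quad\text{attained at }m=\lfloor n/h\rfloor.\tag{11}$$
Indeed, the increment from $m-1$ to $m$ is $n-hm+\kappa/2$, and substituting $m=(n-r)/h$ gives the formula for $E$. In particular $E(n,d)\ge n/2$, and $E(n,d)$ is nonincreasing in $d$.

**Lemma 5.** Let $F\neq0$ have degree $d$, and let $m\ge0$. On the annulus $5/6\le|z|\le6/5$,
$$\Phi(\tau^m\sqrt q\,z)=\omega\,q^{A_m}z^{hm}\Lambda(z)W(z),$$
where $\omega$ is a constant of modulus $1$. The coefficient of $z^s$ in each of $W-1$ and $W^{-1}-1$ is $O(q^{-1/2}(5/6)^{|s|})$.

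*Proof.* As $L$ is a polynomial, the product (6) is entire. It gives
$$\Phi(\tau^m\sqrt q\,z)=\prod_{s\le m}\Lambda(\tau^sz)(1-q^{s-1/2}z)^\kappa.$$
The roots of $\Lambda$ lie on the unit circle, so $\Lambda(z)=\omega'z^D\overline\Lambda(1/z)$ with $|\omega'|=1$. Here the bar conjugates coefficients.

Put $H_s(z)=\Lambda(\tau^{-s}z)(1-q^{1/2-s}z)^\kappa$. For $1\le s\le m$, the factor of index $s$ above is a unimodular constant times $q^{Ds+\kappa(s-1/2)}z^h\overline{H_s}(1/z)$. This gives the identity, with
$$W(z)=\prod_{s\ge1}H_s(z)\prod_{s=1}^m\overline{H_s}(1/z).$$
For $|z|\le6/5<\sqrt2$, the bound $|G_j|\le2q^j$ gives
$$|\log H_s(z)|\le-3\log(1-q^{1/2-s}|z|)\ll q^{1/2-s}.$$
So $W^{\pm1}=1+O(q^{-1/2})$ on the annulus. Cauchy's estimate finishes the proof. ∎

Write $c_t=[z^t]\Lambda W$, and put $S_n=0$ for $n<0$. By Lemma 5 and (11),
$$|c_t|\le q^{E(hm+t,d)}|S_{hm+t}(F)|,\quad\text{with equality for }0\le t<h.\tag{12}$$

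**Proof of Theorem 3(b).** Let $\Gamma(q,b)$ be the maximum of $|\Lambda(z)|$ over $|z|=1$ and $0\ne F\in V_b$. Then $\Gamma\le2^{D(b)}$ and $|c_t|\ll\Gamma$. The upper bound follows from (5), (12) and the monotonicity of $E$.

To see that $\Gamma=e^{o(b)}$, we adapt Littlewood's deduction of the Lindelöf hypothesis from the Riemann hypothesis. For $|w|=1$ and $0<\rho<1$ we have $|1-w|\le\rho^{-1/2}|1-\rho w|$. Hence for $|z|=1$, by (7),
$$\log|\Lambda(z)|\le\frac D2\log\frac1\rho+\sum_{j\ge1}\min(2q^{j/2},D)\frac{\rho^j}j.$$
The right side increases with $D$. For fixed $\rho$ and $q$, the sum is $o(D)$ by dominated convergence. Now let $\rho\to1$.

For the lower bound, take $F=x^b$ and any $m$. Comparing constant terms in $\Lambda=W^{-1}\cdot\Lambda W$ gives $1\ll\sum_t(5/6)^{|t|}|c_t|$. Since $|c_t|\ll2^D$, some $t=O_b(1)$ has $|c_t|\gg1$. By (12) and (5), $\Delta_\infty\gg q^{-N-E(n,b)}$ at $n=hm+t$. ∎

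## 5. Mean squares of coefficients

Fix $d$ prime to $p$, and write $\gamma=\gamma_d$. Let $V_d^*=V_d\setminus V_{d-1}$, where $V_0=\{0\}$. Then $|V_d^*|\ge|V_d|/2$. Let $\|\cdot\|$ be the $L^2$ norm for the uniform probability measure on $V_d^*$. The function $\gamma$ is even and $h$-periodic, and $\gamma(t+s)\le(1+|s|)\gamma(t)$.

For $f,g\in\mathcal N$, write $f\sim g$ if all their root multiplicities agree modulo $p$.

**Lemma 6.** Let $k\ge0$ and $f,g\in\mathcal N_j$, with $2j\le h(k)+1$, where $h(0)=0$. The mean of $\chi_F(f)\overline{\chi_F(g)}$ over $F\in V_k$ is $1$ if $f\sim g$, and is $0$ otherwise.

*Proof.* Let $m_x\in\mathbb F_p$ be the difference of the multiplicities at $x$, and put $t_i=\sum_xm_xx^i$. The mean is $1$ if $t_i=0$ for all $i\in B_k$, and is $0$ otherwise.

We have $t_0=0$ because the degrees agree, and $t_{pi}=t_i^p$. For U we also have $t_{-i}=t_i^q$. So if the mean is $1$, then $h(k)+1$ consecutive $t_i$ vanish, starting at $i=0$ for GL and at $i=-k$ for U. At most $2j$ of the $m_x$ are nonzero, so the Vandermonde determinant forces them all to vanish. The converse is clear. ∎

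When $p=2$ we have $\chi_F^2=1$, so $L(u)$ is $\zeta(u^2)$ times the corresponding sum over squarefree $f$. Hence for every $F$, including $F=0$,
$$(1-qu^2)L(u)=\big(1+(1-\kappa)u^2\big)\sum_{f\in\mathcal N\text{ squarefree}}\chi_F(f)u^{\deg f}.\tag{13}$$

**Lemma 7.** We have $\|a_j\|^2\ll\gamma(j)$ for all $j$. For $0\le j\le D$ we also have $\|a_j\|^2\gg\gamma(j)$, except possibly when the group is U, $j=d$, and $q$ is below an absolute constant.

*Proof.* We have $a_j=0$ outside $[0,D]$, $|a_j|=|a_{D-j}|$ and $\gamma(j)\asymp\gamma(D-j)$. So assume $0\le j\le D/2$. Then $\gamma(j)$ is $1$ for odd $p$, and is $1+j$ for $p=2$.

For any $F$ write $a_j=q^{-j/2}\sum_{f\in\mathcal N_j}\chi_F(f)$. By Lemma 6, the mean of $|a_j|^2$ over $V_d$ is
$$z_j=q^{-j}\,\#\{(f,g)\in\mathcal N_j^2:f\sim g\}.$$
Each $f\in\mathcal N$ is uniquely $f_0f_1^p$, with $f_0,f_1\in\mathcal N$ and all multiplicities of $f_0$ less than $p$. Let $s_i$ count such $f_0$ of degree $i$. Then
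$$z_j=q^{-j}\sum_{0\le t\le j/p}s_{j-pt}|\mathcal N_t|^2\ll\sum_{0\le t\le j/p}q^{-(p-2)t}\ll\gamma(j).$$
Since $\|a_j\|^2\le2z_j$, the upper bound follows.

The diagonal pairs give $z_j\ge1$. For $p=2$, (13) with $F=0$ gives
$$s_i+s_{i-2}\ge|\mathcal N_i|-q|\mathcal N_{i-2}|\ge q^i/2,$$
and so $z_j\ge\sum_tq^{-(j-2t)}s_{j-2t}\gg1+j$. Thus $z_j\asymp\gamma(j)$ in all cases.

Unless the group is U and $j=d$, Lemma 6 also applies to $V_{d-1}$. The means over $V_d$ and $V_{d-1}$ then agree, so $\|a_j\|^2=z_j$.

In the remaining case, $F=0$ contributes at most $4q^d\le4|V_d|/q$ to $\sum_{F\in V_d}|a_d|^2$. By the upper bound for smaller degrees, the nonzero $F\in V_{d-1}$ contribute $O(|V_{d-1}|\gamma(d))$. Together these are a fraction $O(1/q)$ of the total $|V_d|z_d$. This proves the lower bound for large $q$. ∎

## 6. Proofs of Theorems 3(a) and 2

**Upper bound in Theorem 3(a).** Lemmas 5 and 7 and Minkowski's inequality give, for all $m$ and $t$,
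$$\|c_t-a_t\|\ll q^{-1/2}\sum_s(5/6)^{|s|}\|a_{t-s}\|\ll q^{-1/2}\gamma(t)^{1/2}.\tag{14}$$
So $\|c_t\|^2\ll\gamma(t)$. By (5) and (12),
$$\Delta_2^2\ll\sum_{d\in B_k}|V_d|\,\gamma_d(n)\,q^{-2E(n,d)}.$$
Let $m=\lfloor n/h(k)\rfloor$ and $d<k$. By (11) and the definition of $\gamma$,
$$E(n,d)\ge E(n,k)+\tfrac12m(m+1),\qquad\gamma_d(n)\le\gamma_k(n)+2(m+1)(k-d).$$
Therefore $\gamma_d(n)q^{-2E(n,d)}\ll(1+k-d)\gamma_k(n)q^{-2E(n,k)}$. Since $|V_d|\ll2^{-(k-d)/2}q^N$, summing over $d$ proves the bound for $\Delta_2$. Finally, $\Delta_\infty\le q^{-N/2}\Delta_2$.

**Lower bound in Theorem 3(a).** Take $d=k$ and $n=hm+r$ with $0\le r<h$. By (5), $\Delta_2^2\ge\frac12q^N\|S_n\|^2$. For large $q$, Lemma 7 and (14) give $\|c_r\|^2\gg\gamma(r)$, and (12) finishes the proof.

For arbitrary $q$, Lemma 7 gives $\|a_j\|^2\gg\gamma(r)$ for $j=r$ or $j=r-1$. From $\Lambda=W^{-1}\cdot\Lambda W$ we get
$$\gamma(r)^{1/2}\ll\sum_s(5/6)^{|s|}\|c_{r+s}\|.$$
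As $\|c_{r+s}\|^2\ll(1+|s|)\gamma(r)$, the terms with $|s|>s_0$ may be dropped for a large absolute constant $s_0$. So some $|s|\le s_0$ has $\|c_{r+s}\|^2\gg\gamma(r)\gg\gamma(n+s)$. By (12), the lower bound holds at $n+s$. Take $n_0=2s_0+1$. ∎

**Proof of Theorem 2.** We may assume $p\nmid k$. For odd $p$, use Theorem 3(a) and $E(n,k)\ge n/2$.

Let $p=2$ and fix an odd $d$. Write $(1-z^2)\Lambda(z)=\sum_ja'_jz^j$. This polynomial has degree $D+2$ and all roots on the unit circle, so $|a_j'|=|a'_{D+2-j}|$.

Since $d+1$ is even, $V_d=V_{d+1}$. Lemma 6 therefore applies on $V_d$ whenever $2j\le h(d+1)+1=D+3$. For squarefree $f,g$, the relation $f\sim g$ means $f=g$. So (13) gives $\|a_j'\|\ll1$ for $2j\le D+2$, and by symmetry for all $j$.

The case $m=0$ of Lemma 5 reads $\Phi(\sqrt q\,z)=\Lambda W$. Hence
$$q^{n/2}\|S_n-q^{-1}S_{n-2}\|=\big\|[z^n](1-z^2)\Lambda W\big\|\ll1.$$
Let $\delta_n$ be $\mu$ minus the uniform measure, in dimension $n\ge0$. Summing over $d\in B_k$ and applying Plancherel gives, for $n\ge2$,
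$$\|\delta_n-q^{-1}\delta_{n-2}\|_{\ell^1}\ll q^{(N-n)/2}.$$
So $y_n=q^{(n-N)/2}\|\delta_n\|_{\ell^1}$ satisfies $y_n\le y_{n-2}+O(1)$. Also $y_n\le2$ for $n\le N$. Hence $y_n\ll n-N+1$ for $n\ge N$. ∎

## 7. Proof of Theorem 4

Let $F=\lambda x^b$ with $\lambda\ne0$, and put $b_j=\gcd(b,|\mathbb T_j|)$. For $x$ uniform in $\mathbb T_j$, the powers $x^b$ and $x^{b_j}$ have the same law. So $g_j$ depends on $b$ only through $b_j$, and (9) gives
$$|g_j|\le4b_jq^{-j/2}.\tag{15}$$

### Part (a)

Put $H=1+\log_qb$. We may assume $H\le n^2$ and $\eta\le1/4$. Constants in this part may depend on $\eta$. We claim that
$$\sum_{x/2<j\le x}|g_j|\ll x\,(H/x^2)^{1-\eta}\qquad(x\ge\sqrt H).\tag{16}$$

By (15), the $j$ with $b_j<q^{j/3}$ contribute $O(1/x)$, which is acceptable. It remains to count the other $j$.

Give each prime power $\varpi^a$ dividing $b$ the weight $\log_q\varpi$. Let $w_i$ be the total weight of those prime powers modulo which $\tau$ has order $i$. Then
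$$\log_qb_j=\sum_{m\mid j}w_{j/m},\qquad\sum_iw_i\le H,\qquad w_i\le\log_q|\mathbb T_i|\le2i.$$
Let $Q=(x^2/H)^\eta\ge1$. If $b_j\ge q^{j/3}$, then
$$\sum_{m\mid j,\ m\le Q}w_{j/m}\ge\frac j6\qquad\text{or}\qquad\sum_{m\mid j,\ m>Q}\frac1m\ge\frac1{12}.$$

The first sum, summed over all $j$, is at most $QH$. So the first alternative holds for $O(QH/x)$ values $j\in(x/2,x]$.

The second alternative implies $v(j):=\sum_{m\mid j}m^{-1/2}\ge\sqrt Q/12$. Write $v(j)^{2/\eta}=\sum_{m\mid j}\phi(m)$. Then $\phi$ is multiplicative, with $0\le\phi(\varpi^a)\ll\varpi^{-a/2}$. Thus $\sum\phi(m)/m$ converges, and $\sum_{j\le x}v(j)^{2/\eta}\ll x$. So the second alternative holds for $O(xQ^{-1/\eta})=O(H/x)$ values of $j$. This proves (16).

Summing (16) dyadically, and using $|g_j|\le1$ for $j\le\sqrt H$, gives
$$\sum_j|g_j|\ll\sqrt H,\qquad\sum_j\frac{|g_j|}j\le\log\sqrt H+O(1).$$
By (8), $\sum_i|S_i|\le\exp\sum_j|g_j|/j\ll\sqrt H$. Differentiating (8) gives
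$$iS_i=\sum_{j\le i}g_jS_{i-j},$$
so $|S_i|\ll\sqrt H/i$ for $i\ge1$. Now use this recurrence at $i=n$, split it at $j=n/2$, and apply (16):
$$n|S_n|\ll\frac{\sqrt H}n\sum_{j\le n/2}|g_j|+\sum_{n/2<j\le n}|g_j|\ll\frac Hn+n\Big(\frac H{n^2}\Big)^{1-\eta}.$$
Part (a) follows from (5).

### Part (b)

Let $y$ be the least integer with $y\ge24$ and $3/y^2\le\epsilon$. Then $y^{-2}\gg\epsilon$. Put $t=\lfloor n/y\rfloor$. We construct two exponents whose Fourier coefficients differ by $\gg y^{-2}$.

Call an integer *rough* if it has no prime factor $\le y$. Rough integers have density
$$\delta=\prod_{\varpi\le y}(1-1/\varpi)\ge1/y.$$
For rough $m$, the interval $(n-t,n]$ contains $\delta t/m+O_y(1)$ rough multiples of $m$. Hence
$$\sum_{\substack{n-t<j\le n\\ j\text{ rough}}}\ \sum_{m\mid j,\ m>1}\frac1m\le\frac{\delta t}y+O_y(\log n).$$
So the inner sum is at most $1/6$ for at least $(3/4-o(1))\delta t$ of these $j$. For large $n$, choose a set $J$ of $\lceil n/(2y^2)\rceil$ such integers. The proper divisors of each $j\in J$ are at most $t$, and their sum is at most $j/6$.

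Put
$$b=\operatorname{lcm}\{|\mathbb T_i|:i\le t\},\qquad b'=\operatorname{lcm}\big(b,\{|\mathbb T_j|:j\in J\}\big).$$
Both are prime to $p$, and for large $n$,
$$\log_qb\le\log_qb'\le t(t+1)+2n|J|\le3n^2/y^2\le\epsilon n^2.$$
Let $g_i,S_i$ belong to $F=x^b$, and let $g_i',S_i'$ belong to $x^{b'}$. Put $\omega=\psi(\operatorname{Tr}_{K/\mathbb F_q}1)$. Using $\gcd(|\mathbb T_i|,|\mathbb T_j|)=|\mathbb T_{\gcd(i,j)}|$, we obtain three facts.

1. For $i\le t$ we have $g_i=\omega^i$, and hence $S_i=\omega^i$.
2. For $i\le n$ with $i\notin J$ we have $g_i'=g_i$. Indeed, for $j\in J$, $\gcd(i,j)$ is a proper divisor of $j$ and so is at most $t$. Thus $\gcd(b',|\mathbb T_i|)=b_i$.
3. For $j\in J$ we have $g_j'=\omega^j$. Also $b_j\le\prod_{i\mid j,\,i<j}|\mathbb T_i|\le q^{j/3}$, so $g_j=o(1)$ by (15).

Every $j\in J$ exceeds $n/2$, so (8) gives
$$S_n'-S_n=\sum_{j\in J}\frac{g_j'-g_j}j\,S_{n-j}=(\omega^n+o(1))\sum_{j\in J}\frac1j.$$
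The last sum is at least $1/(2y^2)$. So for large $n$, one of $|S_n|$ and $|S_n'|$ is at least $1/(5y^2)$. By (5), the corresponding exponent has $\Delta\ge1/(10y^2)\gg\epsilon$. ∎
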